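\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\allowdisplaybreaks

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf The Seventh Order Term in the Equation of State of QED\\ at High Temperature}
\end{center}
\vskip 0.8cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1.0cm
\centerline{\bf Abstract}
\medskip

We obtain in closed form the order $e^7$ term in the pressure of massless
quantum electrodynamics, for any number of flavours and any fixed ratio of
chemical potential to temperature. We also find the $e^8\ln e$ and
$e^9\ln e$ terms. This determines every term larger than $e^9$ that is
nonanalytic in $e^2$. The calculation uses dimensional reduction and the
known dependence of the three loop pressure on the chemical potential.
The constants multiplying $e^6$ and $e^8$ do not enter and are not computed.

\end{titlepage}

The equation of state (EOS) of a hot plasma of electrons, positrons and
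photons has been built up one order at a time. Akhiezer and Peletminskii
\cite{AP} reached order $e^3$. Corian\`o and Parwani \cite{CP} computed the
three loop ($e^4$) term numerically, and Arnold and Zhai \cite{AZ} found it
analytically. The $e^5$ term is due to Parwani \cite{P} and was confirmed in
\cite{ZK,A}. Vuorinen's calculation in quantum chromodynamics (QCD) \cite{V}
extends these results from temperature $T$ alone to nonzero chemical
potential $\mu$, where there is also an $e^6\ln e$ term \cite{BIR}. Beyond
this we know only of partial results: the numerical solution for a large
number $N$ of flavours \cite{M}, the $N^3e^6$ coefficient \cite{GKV}, and a
class of resummed infrared contributions \cite{GM}. Four loop calculations
have recently been completed for cold QED \cite{cold} and for hot
Yang--Mills theory \cite{YM}.

The main result of this Letter is the complete $e^7$ term, for all $N$ and
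all $\mu/T$. We also derive the logarithmic terms of orders $e^8$ and $e^9$.
These terms are independent of the four loop constant of order $e^6$, which
we do not determine.

Odd powers of $e$ come from screening, and so need fewer hard loops than
their order suggests. For this reason Parwani \cite{P} anticipated that the
$e^7$ term would be calculable. In Yang--Mills theory the three loop Debye
mass supplies one part of the $g^7$ term \cite{MS,GMS}, but another part
requires five loop integrals. Three loop Debye mass parameters at $\mu=0$ have
also been obtained for the Standard Model \cite{Ch}. We show that in QED the
mass parameter gives the whole seventh order term, and we compute it without
any new three loop integral.

Our conventions are as follows. We use imaginary time, a Euclidean metric,
$d=3-2\epsilon$ space dimensions, four-component spinors and the Feynman gauge.
The coupling is renormalized in the $\overline{\rm MS}$ scheme at the scale
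$\Lambda$. The $N$ massless flavours share one chemical potential, and we set
\[
a=\frac{e^2}{(4\pi)^2},\qquad t=\frac{\mu}{2\pi T},\qquad
\rho=1+12t^2,\qquad m^2=\frac{e^2NT^2\rho}{3}.
\]
The expansion in $e$ is made at fixed $t$. For $\mu\neq0$ the plasma is
neutralized by a rigid background, so only one-particle irreducible vacuum
diagrams contribute. With $\psi$ the digamma function and $\gamma$ Euler's
constant, define
\begin{gather*}
\Psi(t)=2\,{\rm Re}\,\psi(\tfrac12+it),\qquad
\tilde\Psi(t)=2\,{\rm Re}\,\psi(1+2it),\\
\Theta(t)=\frac{\ln2}{6}+\int_0^t ds\,s^2\Psi'(s),\qquad
\ell=\ln\frac{\Lambda}{4\pi T}-\frac{\Psi}{2},\qquad
\ell_b=\ln\frac{\Lambda}{4\pi T}+\gamma .
\end{gather*}
At $t=0$ one has $\ell_b=\ell-2\ln2$ and $\Psi''=28\zeta(3)$.

Fermion momenta are written $K=(k,\vec K)$ and $Q=(q,\vec Q)$, with
frequencies $(2n+1)\pi T-i\mu$. The photon momentum is $R=K-Q=(r,\vec R)$.
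As in \cite{CP}, braces and square brackets denote fermionic and bosonic
sum-integrals. We need
\[
F_n=\int\{dK\}\frac{k^n}{K^4},\qquad B_n=\int[dR]\frac{r^n}{R^4},\qquad
\Delta=F_2-B_2 .
\]
These are Hurwitz zeta functions, and $B_n=0$ for odd $n$. Up to $O(\epsilon)$,
\begin{gather}
(4\pi)^2F_0=\frac1\epsilon+2\ell,\qquad
(4\pi)^2B_0=\frac1\epsilon+2\ell_b,\qquad
\Delta=\frac{T^2}{16}(1+4t^2),\nonumber\\
F_1=\frac{itT}{4\pi},\qquad F_{-1}=\frac{i\Psi'}{32\pi^3T},\qquad
F_{-2}=\frac{\Psi''}{128\pi^4T^2}. \label{values}
\end{gather}

We first record the lower order results on which we rely. Let
$P_h=P_0+P_2+P_4+O(e^6)$ be the hard pressure, that is, the sum of the
unresummed vacuum diagrams in dimensional regularization (DR). It follows
from Sec.~3.2 of \cite{V} on setting $C_A=0$, $C_F=d_A=1$ and $T_F=d_F=N$:
\begin{gather}
P_0=\frac{\pi^2T^4}{45}\Big[1+N\big(\tfrac74+30t^2+60t^4\big)\Big],\qquad
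P_2=-\frac{e^2NT^4}{288}\,\rho\,(5+12t^2),\nonumber\\
P_4=\frac{e^4T^4}{144(4\pi)^2}\,(Nc_1+N^2c_2), \label{hard}
\end{gather}
where
\begin{align*}
c_1&=\tfrac34(1+4t^2)(35+332t^2)-24(1-4t^2)\xi_1-144X,\\
c_2&=\tfrac43\rho(5+12t^2)\ln\frac{\Lambda}{4\pi T}+\tfrac13+56t^2+688t^4
+4\gamma\rho^2-\tfrac{32}{3}\rho\,\xi_1-\tfrac{136}{15}\xi_3\\
&\quad-96X-768(\sigma_3-t^3\sigma_0)-288Y,\\
X&=12t\sigma_2-2(1+8t^2)\sigma_1-t(1+4t^2)\sigma_0,\qquad
Y=\tau_3+4t\tau_2-4t^2\tau_1 .
\end{align*}
Here $\xi_n=\zeta'(-n)/\zeta(-n)$. The function $\sigma_n$ is twice the real
part ($n$ odd) or twice the imaginary part ($n$ even) of
$\partial_s\zeta(s,\frac12+it)$ at $s=-n$, and $\tau_n$ is defined in the same
way with argument $1+2it$. Screening adds $P_3=Tm^3/12\pi$ and the higher
terms to which we now turn.

We use the standard factorization of dimensional reduction \cite{BN,A}. The
pressure is $P_h$ plus the soft pressure of a local three dimensional theory
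of the static fields $A_0$ and $A_i$, with both parts evaluated in DR. A
constant $A_0$ enters the hard diagrams only through the shift
$\mu\to\mu+ieA_0$, and the product $eA_0$ is not renormalized. The effective
Lagrangian is therefore
\begin{align}
{\cal L}={}&-P_h(\mu+ieA_0)+\tfrac12\big[1+\Pi_1(\mu+ieA_0)\big](\nabla A_0)^2
\nonumber\\
&+\tfrac12\Pi_2(\nabla^2A_0)^2+\tfrac14F_{ij}^2+\cdots, \label{lag}
\end{align}
where $\Pi(p^2)=\Pi_0+\Pi_1p^2+\Pi_2p^4+\cdots$ is the hard part of the static
self-energy $\Pi_{00}$. In particular
\begin{equation}
\Pi_0=e^2\,\frac{\partial^2P_h}{\partial\mu^2}, \label{ward}
\end{equation}
which is the hard part of a familiar identity (see \cite{P,BIP}). The field
$A_i$ occurs only through $F_{ij}$, so it stays massless and causes no
infrared divergence.

To find the order of a soft diagram, measure lengths in units of $1/eT$ and
fields in units of $\sqrt e\,T$. The Maxwell term and the leading mass term in
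the action $T^{-1}\int d^3x\,{\cal L}$ are then of order one. Each field in
an induced vertex comes with a factor $e$. A vertex with $n$ fields and $s$
derivatives thus carries $e^{3n/2+s-3}$ times a power series in $e^2$. A
connected vacuum diagram has $L=1+\sum(n/2-1)$ loops, the sum being over its
vertices, and its contribution to the pressure has an overall factor
$T(eT)^3$. Up to logarithms, it is
\begin{equation}
T^4\,e^{3L+\sum s}\times(\hbox{a power series in }e^2). \label{count}
\end{equation}
It vanishes unless $\sum s$ is even, as one sees by reversing all momenta. Odd
powers of $e$ therefore require odd $L$, and below order $e^9$ they come from
$L=1$ alone.

The magnetic one loop diagrams are scaleless. To sum the electric ones, let
$M^2$ be the perturbative solution of
\begin{equation}
M^2=\Pi(-M^2)=\Pi_0-\Pi_1M^2+\Pi_2M^4-\cdots. \label{gap}
\end{equation}
Then $p^2+\Pi(p^2)$ equals $p^2+M^2$ times a factor $1+O(e^2)$. The logarithm
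of this factor is a power series in $p^2$, and each term integrates to zero in
DR. Hence
\begin{equation}
P_{\rm ring}=-\frac T2\int\!\frac{d^dp}{(2\pi)^d}\ln\big(p^2+\Pi(p^2)\big)
=\frac T2\,\Gamma\Big(\!-\frac d2\Big)\Big(\frac{M^2}{4\pi}\Big)^{d/2}
\longrightarrow\frac{TM^3}{12\pi}. \label{ring}
\end{equation}
For the $e^7$ term we need $\Pi_0$ to three loops, $\Pi_1$ to two loops and
$\Pi_2$ to one loop.

We begin with $\Pi_0$. From $\partial_z\zeta(s,z)=-s\zeta(s+1,z)$ we have
\begin{align*}
\sigma_0'&=\Psi, & \tau_0'&=2\tilde\Psi,\\
\sigma_1'&=-\sigma_0-2t, & \tau_1'&=-2\tau_0-8t,\\
\sigma_2'&=2\sigma_1-t^2-\tfrac1{12}, & \tau_2'&=4\tau_1-8t^2+\tfrac13,\\
\sigma_3'&=-3\sigma_2+\tfrac23t^3+\tfrac16t, &
\tau_3'&=-6\tau_2+\tfrac{32}3t^3-\tfrac43t .
\end{align*}
Since $\sigma_1(0)=(\xi_1-\ln2)/12$, the first two relations on the left give
$\sigma_1+t\sigma_0=\xi_1/12-t^2+(t^2\Psi-\Theta)/2$. It follows that
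\begin{align*}
X''&=\tfrac43\xi_1-8\Theta-t(1+4t^2)\Psi'+2+48t^2,\\
(\sigma_3-t^3\sigma_0)''&=-\tfrac12\xi_1+3\Theta-9t^2\Psi-t^3\Psi'
+\tfrac5{12}+11t^2,\\
Y''&=16t^2(\tilde\Psi-1)-\tfrac23 .
\end{align*}
On inserting (\ref{hard}) into (\ref{ward}), the constant $\xi_1$ cancels.
With $\chi_i=c_i''/12$ we obtain
\begin{align}
\Pi_0&=m^2\Big[1-6a+\frac{\chi_1+N\chi_2}{\rho}\,a^2+O(a^3)\Big],\label{pi0}\\
\chi_1&=35\rho+96\Theta+12t(1+4t^2)\Psi',\nonumber\\
\chi_2&=16\rho\,\ell_b-\tfrac{52}3-16t^2-128\Theta+8t\rho\Psi'
+192t^2(2\gamma+3\Psi-2\tilde\Psi).\nonumber
\end{align}

Next comes the momentum dependence. The one loop self-energy is
\[
e^2N\int\{dK\}\left(\frac{8k^2+2p^2}{K^2\,[k^2+(\vec K+\vec p\,)^2]}
-\frac4{K^2}\right).
\]
Under the spatial integral, the product of the two propagators expands as
$K^{-4}-p^2K^{-6}/3+p^4K^{-8}/10-\cdots$. This gives
\begin{equation}
\Pi_1^{(1)}=\tfrac23(d-1)e^2NF_0,\qquad
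m^2\Pi_2=-\tfrac1{15}m^2e^2NF_{-2}=-\tfrac2{45}\rho\Psi''N^2a^2,
\label{oneloop}
\end{equation}
where the second expression is taken at $d=3$.

The two loop slope $\Pi_1^{(2)}$ is given at $\mu=0$ in \cite{MS}. The same
diagrams occur in the $O(\alpha_s)$ electric susceptibility of hot and dense
QCD \cite{F}. We derive it here for general $d$ and $\mu$, taking $\mu$
imaginary during the calculation so that all frequencies are real.

In a static background $v(\vec x)=eA_0$, each fermion frequency is shifted by
$v$. We absorb this shift into $k$ and write $\vec E=\nabla v$. The fermion
propagator is $-iG$, where as operators
\[
G=\tfrac12\big\{\slashed K,(\slashed K^2)^{-1}\big\},\qquad
\slashed K^2=K^2-i\gamma_j\gamma_0E_j .
\]
To second order in gradients, the Wigner transform of the operator $1/K^2$ has
the Wigner--Kirkwood form
\[
\frac1{K^2}-\frac{\nabla^2(k^2)}{2K^6}
+\frac{(\nabla k^2)^2+2K_iK_j\partial_i\partial_j(k^2)}{2K^8}.
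\]
Expanding in the spin term and taking the Moyal product with $\slashed K$, we
find the Wigner transform $G=\slashed K/K^2+G_1+G_2$, with
\begin{align*}
G_1&=\frac{i\,[\gamma_i,\gamma_j]\gamma_0K_iE_j}{2K^4},\\
G_2&=\slashed K\left(2\,\frac{k^2E^2+(\vec K\!\cdot\!\vec E)^2
+kK_iK_j\partial_iE_j}{K^8}-\frac{k\nabla^2v}{K^6}\right)\\
&\quad-\frac{2\slashed E\,\vec K\!\cdot\!\vec E
+\gamma_0(2kE^2+K_iK_j\partial_iE_j)}{K^6}+\frac{3\gamma_0\nabla^2v}{4K^4}.
\end{align*}
By rotational invariance we may average over the directions of the gradients.
Then $G_2\to\slashed U E^2+\slashed W\nabla^2v$, where
\begin{align*}
U_\nu&=\frac{2(d-1)}d\left(\frac{k^2K_\nu}{K^8}
-\frac{k\,\delta_{\nu0}}{K^6}\right),\\
W_\nu&=\frac{\delta_{\nu0}}d\left(\frac{3d-4}{4K^4}+\frac{k^2}{K^6}\right)
-\frac{K_\nu}d\left(\frac{(d-2)k}{K^6}+\frac{2k^3}{K^8}\right).
\end{align*}
The two loop diagram contributes
\[
-\frac{e^2N}{2}\int\{dK\,dQ\}\,
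\frac{{\rm tr}[\gamma_\nu G(K)\gamma_\nu G(Q)]}{R^2}
\]
to $-{\cal L}$. We use $\gamma_\nu\slashed Q\gamma_\nu=(1-d)\slashed Q$ and
$\gamma_\nu G_1\gamma_\nu=(5-d)G_1$, integrate the $\nabla^2v$ term by parts,
and compare with (\ref{lag}). The result is
\begin{equation}
\Pi_1^{(2)}=-2(d-1)e^4N\Big[4S_U+\frac{2(d-5)}dS_V-4\,\partial_vS_W\Big],
\label{slope}
\end{equation}
where $S_U$, $S_W$ and $S_V$ are the double sum-integrals of
$U\!\cdot\!Q/(Q^2R^2)$, $W\!\cdot\!Q/(Q^2R^2)$ and
$\vec K\!\cdot\!\vec Q/(K^4Q^4R^2)$.

Let $I_{ijn}$ be the spatial integral of $K^{-2i}Q^{-2j}R^{-2n}$, and let
$\sum$ stand for $T^2\sum_{k,q}$. In $S_U$ and $S_W$ we substitute
$2K\!\cdot\!Q=K^2+Q^2-R^2$. In $S_V$ we integrate by parts in $\vec K$ and in
$\vec Q$. Then
\begin{align}
S_U&=\frac{d-1}d\sum\big[(k^2-2kq)I_{311}+k^2(I_{401}-I_{410})\big],\nonumber\\
S_V&=\sum\big[\tfrac12(d-4)I_{112}+2r^2I_{113}\big],\nonumber\\
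S_W&=-\frac1d\sum\Big[\tfrac12(d-2)k\,(I_{211}+I_{301}-I_{310})
-\tfrac14(3d-4)q\,I_{211}\nonumber\\
&\hspace{2.4cm}+k^2r\,I_{311}+k^3(I_{401}-I_{410})\Big]. \label{S}
\end{align}

Because $k=q+r$, such integrals are known to factorize into tadpoles
\cite{DS}. The cases we need can be derived briefly. Let $J_n(k)$ be the
spatial integral of $K^{-2n}$, so that $J_{n+1}=(2n-d)J_n/(2nk^2)$. Put
$s=\vec K^2$, and let $\beta(s)$ be $s^{d/2-1}$ times the integral of
$1/(Q^2R^2)$ over $\vec Q$. Its Feynman parameter representation gives
\begin{multline*}
K^2(K^2-4qr)\,\beta'-(d-3)(K^2-2qr)\,\beta\\
=-\tfrac12(d-2)\,s^{d/2-2}\big[(s+r^2-q^2)J_1(r)+(q\leftrightarrow r)\big].
\end{multline*}
Dividing by $K^{2n}$ and integrating over $s$ yields
\begin{multline*}
2(d-2n-1)\,kqr\,I_{n11}=(d-n-1)\,k\,I_{n-1,1,1}\\
-J_n(k)\big\{[(d-n-1)q+(n-1)r]J_1(r)+(q\leftrightarrow r)\big\},
\end{multline*}
for either sign of $q$ and $r$. Write $(\omega_1,\omega_2,\omega_3)=(-k,q,r)$
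and $j_i=J_2(\omega_i)$. Starting from $I_{011}=J_1(q)J_1(r)$, we find
\begin{align*}
I_{211}&=\kappa\Big[j_2j_3-\sum_{i=2,3}j_1j_i
\Big(1+(d-4)\frac{\omega_i}{\omega_1}\Big)\Big],\\
I_{311}&=\eta\Big[\frac{j_2j_3}{\omega_2\omega_3}
+\sum_{i=2,3}\frac{j_1j_i}{\omega_1\omega_i}
\Big(1+(d-5)\frac{\omega_i}{\omega_1}
+\frac{(d-5)(d-6)}2\frac{\omega_i^2}{\omega_1^2}\Big)\Big],
\end{align*}
where
\[
\kappa=\frac1{(d-2)(d-5)},\qquad \eta=\frac{(d-4)\,\kappa}{2(d-7)} .
\]
Exchanging $\omega_1$ and $\omega_3$ gives $I_{112}$ and $I_{113}$. For $r=0$
the terms containing $J_2(r)$ vanish in DR.

In each term we now sum over the two frequencies that appear in its tadpoles:
\begin{align*}
\textstyle\sum k\,I_{211}&=F_0F_1/(d-2),\\
\textstyle\sum q\,I_{211}&=\kappa\,[(d-4)F_{-1}\Delta-F_0F_1],\\
\textstyle\sum k^2r\,I_{311}&=\tfrac14(d-4)^2\kappa\,[F_{-1}\Delta-F_0F_1],\\
\textstyle\sum(k^2-2kq)I_{311}&=\eta(d-3)
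\big[F_0^2-F_0B_0-\tfrac12(d-4)F_1F_{-1}\big]\\
&\quad+\eta(d-5)(d-6)F_{-2}\Delta,\\
\textstyle\sum I_{112}&=\kappa\,[F_0^2-2F_0B_0],\\
\textstyle\sum r^2I_{113}&=2\eta\,[F_0^2+(d-5)F_0B_0-F_1F_{-1}].
\end{align*}
In addition, $T\sum_q(I_{n01}-I_{n10})=2\Delta J_n(k)/(d-2)$. The last of
eqs.~(\ref{S}) simplifies to
\[
S_W=\frac{d-4}{6(d-5)}F_{-1}\Delta-\frac{(d-3)\kappa}4F_0F_1 .
\]
Since $\partial_vF_n=(n+d-4)F_{n-1}$, eq.~(\ref{slope}) becomes
\begin{align}
\Pi_1^{(2)}={}&\frac{2(d-1)e^4N}{d(d-2)(d-5)(d-7)}
\Big\{8(d-3)(d-4)F_0B_0\nonumber\\
&-(d-3)(d^3-7d^2+2d+28)F_0^2\nonumber\\
&+\tfrac13(d-4)(d-5)(d^3-10d^2+15d+6)F_{-2}\Delta\nonumber\\
&+\tfrac23(d-4)(d^4-11d^3+35d^2-25d-48)F_1F_{-1}\Big\}. \label{slope2}
\end{align}

Near $d=3$ the four coefficients in (\ref{slope2}), in units of $e^4N$, are
$\frac83\epsilon+\frac{52}9\epsilon^2$,
$-\frac23\epsilon+\frac{77}9\epsilon^2$, $-\frac43$ and $\frac83$. By
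(\ref{values}), the poles of $\Pi_1^{(1)}+\Pi_1^{(2)}$ are
$(\frac43Na+2Na^2)/\epsilon$, which is exactly what charge renormalization
removes. There remains
\begin{gather}
\Pi_1=Nz_1a+Nz_2a^2+O(a^3),\qquad z_1=\tfrac43(2\ell-1),\nonumber\\
z_2=\tfrac{43}3+\tfrac83\ell+\tfrac{16}3\ell_b
-\tfrac16(1+4t^2)\Psi''-\tfrac{16}3t\Psi' . \label{pi1}
\end{gather}

Eq.~(\ref{slope2}) passes two further tests. At $\mu=0$ its last term
vanishes, and it agrees for all $d$ with the abelian part of eq.~(C.10) of
\cite{MS}. Its dependence on $\mu$ can be tested at $d=2$. There the static
photon gives $\langle v^2\rangle$ an infrared pole $e^2T/[2\pi(d-2)]$, so
$\Pi_1^{(2)}$ must have the pole
\[
\tfrac12\langle v^2\rangle\,\partial_v^2\Pi_1^{(1)}
=\frac{e^4NTF_{-2}}{\pi(d-2)} .
\]
The residue of (\ref{slope2}) is
$e^4N(16F_0B_0+12F_0^2+8F_{-2}\Delta+40F_1F_{-1})/15$. In two dimensions
$B_0=1/(48\pi T)$, $\Delta=T/4\pi$ and $F_1=iy/8\pi$ with $y=\tanh(\mu/2T)$, and
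the other $F_n$ follow by differentiation. Both residues then equal
$e^4N(1-y^2)(1-3y^2)/(192\pi^2T^2)$.

It remains to find the logarithms. In DR a logarithm of $e$ arises only when a
pole multiplies a power of $M^{-\epsilon}$. One loop integrals have no pole at
$d=3$, and all poles must cancel in the total pressure. We shall need the
sunset and basketball integrals, in which two vertices are joined by three and
by four lines of mass $M$. Up to finite terms without logarithms they are
\cite{BN}
\[
I_{\rm sun}=\frac{(\Lambda/M)^{4\epsilon}}{64\pi^2\epsilon},\qquad
I_{\rm ball}=-\frac{M\,(\Lambda/M)^{6\epsilon}}{64\pi^3\epsilon}.
\]

By (\ref{count}), the soft diagrams of orders $e^6$ and $e^8$ have $L=2$ and at
most two derivatives. The figure-eight diagrams are finite. A sunset with
magnetic lines needs at least four derivatives. This leaves the sunset of
$A_0$, whose vertex according to (\ref{lag}) is
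$ie\,\partial_\mu[\Pi_0+\frac12\Pi_1\sum_ip_i^2]$. We may replace each $p_i^2$
by $-M^2$, since the difference cancels a propagator and leaves finite one loop
integrals. For the canonically normalized field the cubic coupling is then, to
relative order $e^2$,
\[
g=ie\sqrt T\,\frac{\partial}{\partial\mu}\frac{\Pi_0}{(1+\Pi_1)^{3/2}}
=\frac{2ie^3N\mu\sqrt T}{\pi^2}\Big(1-\frac w2\,a\Big),
\]
where
\begin{equation}
w=12+3Nz_1-\frac{N\rho\Psi'}{6t}. \label{w}
\end{equation}
The diagram equals $Tg^2I_{\rm sun}/12$. Its pole can cancel only against
$P_h$, which contains no $\ln e$. It leaves the term
$-(Tg^2/192\pi^2)\ln e$.

At order $e^9$ there are, besides (\ref{ring}), the diagrams with $L=3$ and
leading order vertices without derivatives. Since $P_0$ is quartic in $\mu$, the
only such vertices are $g$ and the quartic coupling
$\lambda=-e^2T\partial_\mu^2\Pi_0=-2e^4NT/\pi^2$. The two $g^4$ diagrams and one
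of the two $g^2\lambda$ diagrams converge. The other $g^2\lambda$ diagram is a
tadpole times $\partial I_{\rm sun}/\partial M^2$, which is finite. One of the two
$\lambda^2$ diagrams is a product of one loop integrals. The only pole is thus
that of $T\lambda^2I_{\rm ball}/48$.

This pole must cancel against a pole of $M^2$ inserted in (\ref{ring}), which
scales as $M^{1-2\epsilon}$. The logarithm is therefore that of
\[
\frac{T\lambda^2M}{3072\pi^3\epsilon}
\Big[\Big(\frac\Lambda M\Big)^{2\epsilon}
-\Big(\frac\Lambda M\Big)^{6\epsilon}\Big]
\longrightarrow\frac{T\lambda^2M}{768\pi^3}\ln\frac M\Lambda .
\]
The cancellation can be verified directly. The sunset requires the pole
$-Tg^2/(768\pi^2\epsilon)$ in $P_h$. By (\ref{ward}) this puts the pole
$\lambda^2/(384\pi^2\epsilon)$ in $\Pi_0$, and multiplying by
$\partial P_{\rm ring}/\partial M^2=TM/8\pi$ gives the first term above.

We can now assemble the result. Inserting (\ref{pi0}), (\ref{oneloop}) and
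(\ref{pi1}) into (\ref{gap}) gives
\begin{multline}
\frac{M^2}{m^2}=1-(6+Nz_1)\,a\\
+\Big[\frac{\chi_1+N\chi_2}\rho+N(6z_1-z_2)
+N^2\Big(z_1^2-\frac{2\rho\Psi''}{45}\Big)\Big]a^2+O(a^3). \label{mass}
\end{multline}
With (\ref{ring}) and the logarithms found above, the pressure is
\begin{align}
P={}&P_{\rm even}+\frac{Tm^3}{12\pi}\big(1+u_1a+u_2a^2\big)\nonumber\\
&+\frac{e^6N^2\mu^2T^2}{48\pi^6}(1-wa)\ln e
+\frac{e^8N^2T^3m}{192\pi^7}\ln e+O(e^9). \label{main}
\end{align}
Here $P_{\rm even}$ is a polynomial of degree four in $e^2$ whose first three
terms are (\ref{hard}), and
\begin{align}
u_1&=-9-\tfrac32Nz_1,\nonumber\\
u_2&=\frac{27}2+\frac{3\chi_1}{2\rho}
+\frac{3N}2\Big(\frac{\chi_2}\rho+9z_1-z_2\Big)
+N^2\Big(\frac{15}8z_1^2-\frac{\rho\Psi''}{15}\Big). \label{u2}
\end{align}
The term with $u_2$ is the seventh order pressure.

The term with $u_1$ reproduces the known $e^5$ pressure \cite{P,V,GM}, and the
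$e^6\ln e$ term agrees with \cite{BIR,V}. Moreover
$\partial u_2/\partial\ln\Lambda=48N+10N^2z_1$ and
$\partial w/\partial\ln\Lambda=8N$. These are the values required for
(\ref{main}) to be independent of $\Lambda$, given
$da/d\ln\Lambda=\frac83Na^2+8Na^3+\cdots$.

At $\mu=0$, the case treated in \cite{CP}, eq.~(\ref{u2}) reduces to
\begin{multline}
u_2=66+24\ln2+N\Big(48\ell-\frac{131}2-64\ln2+7\zeta(3)\Big)\\
+N^2\Big(\frac{10}3(2\ell-1)^2-\frac{28}{15}\zeta(3)\Big). \label{u20}
\end{multline}
The coupling $\alpha(T)$ of \cite{CP} corresponds to
$\Lambda=(4\pi)^{1/2}T\exp(-\gamma/2)$. The formulas are shorter at
$\Lambda=\pi T\exp(-\gamma)$, where $\ell=0$. With $x=\alpha/\pi=4a$ evaluated at
that scale, the EOS is
\begin{align}
\frac P{T^4}={}&\frac{\pi^2}{45}\Big(1+\frac74N\Big)-\frac{5\pi^2}{72}Nx
+(0.6590\,N-0.9446\,N^2)\,x^2+p_6x^3+p_8x^4\nonumber\\
&+\frac{2\pi^2}{9\sqrt3}(Nx)^{3/2}\bigg\{1+\frac{2N-9}4\,x
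+\bigg[\frac{33}8+\frac32\ln2\nonumber\\
&\qquad-N\Big(\frac{131}{32}+4\ln2-\frac7{16}\zeta(3)\Big)
+N^2\Big(\frac5{24}-\frac7{60}\zeta(3)\Big)\bigg]x^2\bigg\}\nonumber\\
&+\frac{4\pi^2}{3\sqrt3}\,N^{5/2}x^{9/2}\ln x+O(x^{9/2}). \label{final}
\end{align}

For $N=1$ the coefficients of $x^{3/2}$, $x^{5/2}$ and $x^{7/2}$ in
(\ref{final}) are $1.266$, $-2.216$ and $-1.403$, so the odd terms show no rapid
growth through this order. We also see that at $\mu=0$ the first logarithm of
the coupling occurs only at ninth order. The constants $p_6$ and $p_8$ are not
fixed by our argument. Of $p_6$ only the $N^3$ part is known \cite{GKV}, and
until the rest is computed the error in the total pressure remains of order
$e^6$. Once it is, (\ref{final}) will be complete through order $e^7$.

The same ingredients give the physical screening mass $m_D$ at $\mu=0$ with no
missing constant. By the counting used for (\ref{count}), an $L$ loop soft
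correction to $M^2$ starts at order $e^{3L+2}$. Through order $e^7$ only the
tadpole $-\lambda M/8\pi$ contributes, with the on-shell vertex
$\lambda=-e^2T(\partial_\mu^2\Pi_0-2M^2\partial_\mu^2\Pi_1)/(1+\Pi_1)^2$. Thus
\[
m_D^2=M^2+\frac{e^4NTm}{4\pi^3}
\Big[1-\Big(9+\frac52Nz_1-\frac{28}9\zeta(3)N\Big)a\Big]+O(e^8\ln e),
\]
with $M^2$ given by (\ref{mass}). This extends the result of \cite{BIP,A} by two
orders.

To summarize, (\ref{main}) rests on four steps: (i) power counting, which
confines the odd orders below $e^9$ to one soft loop; (ii) differentiation of
the three loop pressure with respect to $\mu$, which gives the self-energy at
zero momentum; (iii) a gradient expansion, which gives its two loop slope; and
(iv) cancellation of poles, which fixes the logarithms. The $N$ and $N^2$ parts
of the four loop constant are now all that is missing from the EOS at $\mu=0$
through seventh order.

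\end{document}
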